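\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,mathrsfs,bm}
\eqnobysec
\newcommand{\N}{\langle N\rangle}
\newcommand{\wf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\TG}{T_{\text{GW}}}
\newcommand{\TS}{T_{\text{SG}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Gravitational waves unavoidably decohere quantum superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive body in a spatial superposition loses coherence when it radiates gravitons, but in flat spacetime this loss can be made arbitrarily small by handling the body slowly. Recent work estimated how a gravitational wave burst changes the loss, and found a leading effect that also disappears for slow handling. We show that a burst causes a further loss that no apparatus of bounded size and mass can remove. We first compute it for freely falling components and an arbitrary waveform, including the scattering of the wave by their Newtonian field. We then minimise it over all conserved sources in a bounded laboratory, allowing the experimenter to know the waveform in advance. For a burst of strain $\epsilon h$ and components whose transverse quadrupoles differ by $Q_0$, the least number of entangling gravitons is asymptotic to $(G|Q_0|^2/8\pi)\,[\epsilon\ln\ln\epsilon^{-1}/\ln\epsilon^{-1}]^2\int_0^\infty\omega^5|\hat h|^2\,\rmd\omega$ as $\epsilon\to0$. The best possible countermeasures therefore gain only a logarithmic factor over free fall. We also give the corresponding lower bound for a charged superposition.
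\end{abstract}

\maketitle

\section{Introduction}

If gravity is quantised, the gravitational field of a body can record where that body has been. It is then natural to ask which spacetimes make such a record inevitable. This question has been studied through a gedankenexperiment due to Mari \textit{et al} \cite{Mari} and Belenchia \textit{et al} \cite{Belenchia}. An experimenter, Alice, splits a particle of mass $m_0$ into two components a distance $d_0$ apart, holds them there, and recombines them. If splitting and recombination each take a time $\TS$, she emits $\N\sim Gm_0^2d_0^4/\TS^4$ entangling gravitons in Minkowski spacetime, so she can protect her state by working slowly. Danielson, Satishchandran and Wald showed that this strategy fails near a black hole \cite{DSWbh}, and expressed the loss through the two-point function in Alice's lab \cite{DSWlocal}. The protocol that minimises the loss to a horizon was found in \cite{DKSW}.

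Linton and Tiwari \cite{LT} asked what happens when a gravitational wave burst crosses the lab. For a burst of amplitude $h_0$, frequency $\omega_0$ and duration $\TG$ that leaves a memory displacement $d_{\text m}$, their main estimate is
\begin{equation}
\N\sim \frac{Gm_0^2\left(d_0^4+d_0^3d_{\text m}+d_0^4h_0\sin\omega_0\TG\right)}{\TS^4}. \label{eq:LT}
\end{equation}
Here the wave changes the separation that Alice has to close, and the radiation comes from closing it. Every term vanishes as $\TS\to\infty$. They also estimated a term of order $h_0^2$ from the flat-space quadrupole formula, and dropped it. Since then, Matsui \cite{Matsui} has treated general conserved sources in Minkowski spacetime, for vacuum and squeezed gravitons. Buza and Toro\v{s} \cite{BT} found that, at second order in the coupling to free gravitons, a coherent graviton state gives the same dissipator as the vacuum. These works leave out the propagation of the emitted gravitons through the incident wave, and they do not decide whether the wave causes any loss that Alice cannot prevent.

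In this paper we show that it does, and we determine the smallest possible loss. The wave scatters off the Newtonian field of the superposition, which extends far outside the lab. The scattered amplitude is discontinuous in the forward direction, so it contains all multipoles. An apparatus of bounded size and mass can cancel only logarithmically many of them.

Several of our ingredients are known. We take the graviton modes on a plane wave from Adamo \textit{et al} \cite{ACMN}; the radiation from a single geodesic was studied in \cite{ACIK}. Our free-fall formula has the form of collisional decoherence \cite{JZ} with the gravitational Compton amplitude \cite{Dolan}. The fact that a bounded source radiates an effectively finite number of multipoles is familiar from antenna theory \cite{BF}. Our main new results are the lower bound \eqref{eq:lower}, which holds for every protocol, and a protocol that attains it.

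Section \ref{sec:local} sets up the local description of decoherence on an exact plane wave. In section \ref{sec:burst} we (i) compute the decoherence in free fall, (ii) find the forward amplitude of an arbitrary source, (iii) derive the lower bound and (iv) show that it is sharp. The appendix treats charged superpositions. The speed of light and $\hbar$ are set to one.

\section{Local description of decoherence on a plane wave}\label{sec:local}

Let $u=t-z$, $v=t+z$, $x=(x^1,x^2)$ and $\bm x=(x,z)$. We model the burst by the exact vacuum metric
\begin{equation}
\rmd s^2=-\rmd u\,\rmd v+\rmd x\cdot\rmd x+x\cdot Kx\,\rmd u^2,\qquad
K=\frac\epsilon2\ddot h,\qquad
h=\begin{pmatrix}h_+&h_\times\\h_\times&-h_+\end{pmatrix}.
\end{equation}
The profile $h(u)$ is smooth and not identically zero. It vanishes for $u\le0$ and is constant for $u\ge\TG$. The strain is $\epsilon h$, and its final value is the memory. The volume element is $\rmd t\,\rmd^3x$, and the non-zero Christoffel symbols are
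\begin{equation}
\Gamma^a_{uu}=-(Kx)^a,\qquad \Gamma^v_{ua}=-2(Kx)_a,\qquad \Gamma^v_{uu}=-x\cdot\dot Kx. \label{eq:Gamma}
\end{equation}
For $\omega>0$ we write $\hat h(\omega)=\int h\,\rme^{-\rmi\omega u}\rmd u$, understood as $\hat{\dot h}/\rmi\omega$, and we define
\begin{equation}
W=\int_0^\infty\rmd\omega\,\omega^5\left(|\hat h_+|^2+|\hat h_\times|^2\right).
\end{equation}

Let the matrix $E(u)$ solve $\ddot E=KE$ with $E=1$ for $u\le0$. The matrix $\sigma=\dot EE^{-1}$ is symmetric. For $|u|=\OO(1/\epsilon)$, iterating the equation once gives
\begin{equation}
E=1+\tfrac\epsilon2h+\OO\big(\epsilon^2(1+|u|)\big),\qquad \sigma=\tfrac\epsilon2\dot h+\OO(\epsilon^2), \label{eq:E}
\end{equation}
so there are no caustics in this range.

We label a graviton by its frequency $\omega$, direction $(\theta,\phi)$ and helicity sign $\lambda=\pm1$ before the burst. Set
\begin{gather}
s=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad \xi=s^2,\qquad e=\rme^{-\rmi\lambda\phi}(1,\rmi\lambda)/\sqrt2,\nonumber\\
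n_0=(\cos\phi,\sin\phi),\qquad n=(E^{\mathsf T})^{-1}n_0,\qquad F=\int_0^u|n|^2\rmd u',\nonumber\\
\Phi=s^2(v-x\cdot\sigma x)-2sc\,n\cdot x+c^2F .
\end{gather}
The function $(\det E)^{-1/2}\rme^{-\rmi\omega\Phi}$ solves the scalar wave equation. Acting on it twice with the spin-raising operator $e\cdot\rmd x\,\partial_v+\frac12\rmd u\,e\cdot\partial$ gives a solution of the linearised Einstein equations \cite{ACMN}. After normalisation, this is
\begin{equation}
f_{\mu\nu}\rmd x^\mu\rmd x^\nu=\frac{\rme^{-\rmi\omega\Phi}}{\sqrt{\det E}}
\left\{\Big[e\cdot\rmd x-\Big(\frac cs\,e\cdot n+e\cdot\sigma x\Big)\rmd u\Big]^2-\frac{\rmi\,e\cdot\sigma e}{2\omega s^2}\,\rmd u^2\right\}. \label{eq:mode}
\end{equation}
For $u<0$ it is gauge equivalent to the usual mode $p_ip_j\rme^{-\rmi\omega t+\rmi\bm k\cdot\bm x}$, where $\bm p$ is a unit helicity vector. The field is quantised in these modes on the surfaces of constant $u$. The evolution is unitary and creates no particles \cite{ACMN,Gibbons}.

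Following \cite{DSWlocal}, we treat each component of Alice's state as a classical source for the linearised field, which starts in its vacuum. Let $T^{\mu\nu}$ be the \textit{difference} between the two stress-energy tensors, with the apparatus included. It is conserved, and it vanishes before splitting and after recombination. The final field states are coherent states, so the decoherence is $\mathscr D=1-\rme^{-\N/2}$, where $\N$ is the number of gravitons radiated by $T^{\mu\nu}$:
\begin{equation}
\N=\|A\|^2\equiv\frac{G}{2\pi^2}\sum_\lambda\int_0^\infty\omega\,\rmd\omega\int\rmd\Omega\,|A|^2,\qquad
A=\int\rmd^4x\,T^{\mu\nu}f_{\mu\nu}. \label{eq:N}
\end{equation}
Conservation makes $A$ gauge invariant.

We will use one family of flat-space sources repeatedly. For any symmetric $S^{ij}(t,\bm x)$, the tensor $T[S]$ with components
\begin{equation}
T^{tt}=\partial_i\partial_jS^{ij},\qquad T^{ti}=-\partial_t\partial_jS^{ij},\qquad T^{ij}=\partial_t^2S^{ij} \label{eq:TS}
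\end{equation}
is conserved in Minkowski spacetime. Its amplitude there is $-\omega^2p_ip_j\tilde S^{ij}$, where $\tilde S=\int S\,\rme^{-\rmi\omega t+\rmi\bm k\cdot\bm x}\rmd^4x$. For a small source, \eqref{eq:N} then reduces to the quadrupole formula $\N=(G/5\pi)\int\omega^5|\hat Q_{ij}|^2\rmd\omega$, with $Q_{ij}$ the trace-free mass quadrupole.

\section{Decoherence due to a burst}\label{sec:burst}

\subsection{Decoherence in free fall}\label{sec:free}

Suppose first that everything that differs between the components is at rest before the burst and falls freely through it. Let $\rho(\bm x)$ be the initial difference in mass density. Its total mass and dipole moment vanish, because the apparatus recoils. The geodesic that starts at $(x_0,z_0)$ has proper time $u$ and is given by $x=Ex_0$ and $v=u+2z_0+x\cdot\sigma x$. Along it, $\dot x=\sigma x$ and $n\cdot x=n_0\cdot x_0$. The contribution of the free fall to $A$ therefore factorises, to all orders in $\epsilon$, as
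\begin{equation}
\tilde\rho(\bm q)\int\frac{\rmd u}{\sqrt{\det E}}\left[\frac{c^2}{s^2}(e\cdot n)^2-\frac{\rmi\,e\cdot\sigma e}{2\omega s^2}\right]\rme^{-\rmi\omega(s^2u+c^2F)}, \label{eq:factor}
\end{equation}
where $\tilde\rho(\bm q)=\int\rho\,\rme^{\rmi\bm q\cdot\bm x}\rmd^3x$ and $\bm q=2\omega s\,(c\,n_0,-s)$.

In the rest of this subsection we work to first order in $\epsilon$ in the amplitude. The static densities before and after the burst have the form $\partial_i\partial_jS^{ij}$, so Alice can switch them on and off by \eqref{eq:TS}, with a smooth profile $\chi(t/\TS)$. Integrating by parts in $t$ turns the complete amplitude into \eqref{eq:factor}, taken over all $u$ with the oscillating boundary terms dropped, plus terms containing derivatives of $\chi$. The latter are bounded by $\omega$ times a rapidly decreasing function of $\omega\TS$, so their norm is $\OO(\TS^{-2})$. These are the terms estimated in \eqref{eq:LT}.

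To evaluate what remains, define $\eta=e\cdot he=\rme^{-2\rmi\lambda\phi}(h_++\rmi\lambda h_\times)$. By \eqref{eq:E},
\begin{equation}
(e\cdot n)^2=\tfrac12(1-\epsilon\eta),\qquad e\cdot\sigma e=\tfrac\epsilon2\dot\eta,\qquad \dot F=1-\tfrac\epsilon2(\eta+\bar\eta),\qquad\det E=1 .
\end{equation}
The zeroth-order term in \eqref{eq:factor} vanishes for $\omega>0$, which leaves
\begin{equation}
A=\epsilon\tilde\rho\left[\frac{c^2}{2s^2}\Big(\frac{c^2}{2}(\hat\eta+\hat{\bar\eta})-\hat\eta\Big)+\frac{\hat\eta}{4s^2}\right]
=\epsilon\,\tilde\rho(\bm q)\,\frac{c^4\hat{\bar\eta}+s^4\hat\eta}{4s^2}. \label{eq:Afree}
\end{equation}
Hence, as $\TS\to\infty$,
\begin{equation}
\N_{\text{free}}=\frac{G\epsilon^2}{32\pi^2}\sum_\lambda\int_0^\infty\omega\,\rmd\omega\int\rmd\Omega\,|\tilde\rho(\bm q)|^2\,\frac{|c^4\hat{\bar\eta}+s^4\hat\eta|^2}{s^4}. \label{eq:Nfree}
\end{equation}
This holds for any ratio of separation to wavelength, and it needs no cutoff because $\tilde\rho=\OO(q^2)$. As a check, replace $\tilde\rho$ by a point mass $m_0$, average over $\phi$, and divide by the incident number of gravitons per unit area, $(\epsilon^2/16\pi^2G)\int\omega(|\hat h_+|^2+|\hat h_\times|^2)\rmd\omega$. The result is the known cross section $\rmd\sigma/\rmd\Omega=G^2m_0^2(c^8+s^8)/s^4$ \cite{Dolan}.

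Now let one component of the particle sit at the centre of a heavy, compact apparatus, with the other displaced by $d_0$ along $x^1$. Then $\tilde\rho=m_0(\rme^{\rmi q_1d_0}-1-\rmi q_1d_0)$, which becomes $-2m_0d_0^2\omega^2s^2c^2\cos^2\phi$ for $\omega d_0\ll1$. The azimuthal averages of $\cos^4\phi$ and $\cos^4\phi\cos4\phi$ are $3/8$ and $1/16$. Also $\int_0^1c^{12}\rmd\xi=1/7$ and $\int_0^1c^4s^8\rmd\xi=\int_0^1c^8s^4\rmd\xi=1/105$. We obtain
\begin{equation}
\N_{\text{free}}=\frac{Gm_0^2d_0^4\,\epsilon^2}{840\pi}\int_0^\infty\rmd\omega\,\omega^5\left(49|\hat h_+|^2+47|\hat h_\times|^2\right). \label{eq:4947}
\end{equation}
Inserting the geodesic motion into the flat-space quadrupole formula would give $112$ in place of $49$, so that formula fails already at leading order.

A long, smoothly switched wave train with plus polarisation gives $\N_{\text{free}}=\frac7{240}Gm_0^2d_0^4h_0^2\omega_0^5\TG$. A memory $h_{\text m}$ that builds up over a time $\tau$ gives a number of order $Gm_0^2d_0^4h_{\text m}^2/\tau^4$. For slow recombination, the oscillations therefore dominate whenever $h_{\text m}\lesssim h_0$ and $\omega_0\tau\gtrsim1$.

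\subsection{Radiation in the forward direction}\label{sec:forward}

Alice need not let her particle fall. She could hold it rigidly, or move other masses so as to cancel \eqref{eq:Afree}. We therefore look for a part of the amplitude that does not depend on how her apparatus responds.

Write $\wf{\cdot}=\frac12\int\rmd v\,\rmd^2x\,(\cdot)$ for the integral over a wavefront of constant $u$. By conservation and \eqref{eq:Gamma}, $\wf{T^{uu}}$ is constant. The vector $y^a=\wf{x^aT^{uu}}$ obeys $\dot y^a=\wf{T^{au}}$ and $\ddot y=Ky$. These quantities vanish initially, so they vanish for all $u$. The next moments are
\begin{equation}
I^{ab}=\wf{x^ax^bT^{uu}},\qquad J=\wf{x^1T^{2u}-x^2T^{1u}},\qquad Z=\wf{vT^{uu}},
\end{equation}
and for these conservation gives
\begin{gather}
\wf{x^{(a}T^{b)u}}=\tfrac12\dot I^{ab},\qquad \wf{T^{ab}}=\tfrac12\ddot I^{ab}-(KI)^{(ab)}, \label{eq:virial}\\
\dot J=[I,K]_{12},\qquad \ddot Z=\operatorname{tr}(\dot KI+2K\dot I). \label{eq:JZ}
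\end{gather}
The trace-free part of $I$ is described by the \textit{transverse quadrupole}
\begin{equation}
Q(u)=\wf{(x^1+\rmi x^2)^2\,T^{uu}},
\end{equation}
which equals $m_0d_0^2$ before the burst in the example above. We also set $\kappa=2e\cdot Ie$. This is $Q\rme^{-2\rmi\phi}$ for $\lambda=1$ and its conjugate for $\lambda=-1$. Since $K$ is trace-free, \eqref{eq:JZ} shows that $J$ and $Z$ are of order $\epsilon$ and are determined by $h$ and $Q$.

Expand \eqref{eq:mode} in powers of $s/c$ at fixed $\omega c^2$. The poles multiply $\wf{T^{uu}}$, $\wf{x^aT^{uu}}$ and $\wf{T^{au}}$, so they drop out of $A$. With $\alpha=e\cdot\sigma x+2\rmi\omega(e\cdot n)(n\cdot x)$, the finite term is
\begin{align}
A|_{\theta=0}=\int\rmd u\,&\frac{\rme^{-\rmi\omega F}}{\sqrt{\det E}}\,\Big\langle\!\!\Big\langle e_ae_bT^{ab}-2\alpha\,e_aT^{au}+(e\cdot\sigma x)(2\alpha-e\cdot\sigma x)T^{uu}\nonumber\\
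&-\Big((e\cdot n)^2-\frac{\rmi\,e\cdot\sigma e}{2\omega}\Big)\Big(2\omega^2(n\cdot x)^2+\rmi\omega(v-x\cdot\sigma x)\Big)T^{uu}\Big\rangle\!\!\Big\rangle. \label{eq:forward}
\end{align}
By \eqref{eq:virial} and \eqref{eq:JZ}, this depends on the source only through $I^{ab}(u)$.

We now decompose \eqref{eq:forward} into azimuthal harmonics $\rme^{\rmi m\phi}$. At order $\epsilon^0$ the wavefront integral is
\begin{equation*}
\tfrac14\ddot\kappa-\tfrac{\rmi\omega}2(\dot\kappa+\operatorname{tr}\dot I)-\tfrac{\omega^2}4(\kappa+\bar\kappa+2\operatorname{tr}I).
\end{equation*}
Integrating by parts gives
\begin{equation}
A^{(0)}|_{\theta=0}=-\tfrac14\omega^2\hat{\bar\kappa}, \label{eq:f0}
\end{equation}
which has $m=2\lambda$. At order $\epsilon$, each term is bilinear in one of $\eta,\bar\eta$ and one of $\kappa,\bar\kappa,\operatorname{tr}I$, with no other dependence on $\phi$. The terms with $\operatorname{tr}I$ have $m=\pm2$. The harmonics $m=0,\pm4$ thus start at order $\epsilon$, where they are fixed linear functionals of $Q(u)$ and $\bar Q(u)$. For constant $Q$ we may evaluate these functionals on any source with that quadrupole, in particular on the freely falling one. As $\theta\to0$ we have $\tilde\rho/s^2\to-\frac12\omega^2(\kappa+\bar\kappa+2\operatorname{tr}I)$, so \eqref{eq:Afree} gives
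\begin{equation}
A^{(1)}|_{\theta=0,\ m=0,\pm4}=-\tfrac18\omega^2\,\hat{\bar\eta}\,(\kappa+\bar\kappa)\qquad(Q\text{ constant}). \label{eq:f1}
\end{equation}
The two terms have $m=0$ and $m=4\lambda$.

In our conventions, the spin-weighted harmonics with azimuthal number $m$ and degree $l\le L$ span the functions
\begin{equation}
\rme^{\rmi m\phi}s^{|m-2\lambda|}c^{|m+2\lambda|}P(\xi),\qquad \deg P\le L-\max(2,|m|). \label{eq:span}
\end{equation}
Only those with $m=2\lambda$ are non-zero at $\theta=0$. Thus \eqref{eq:f1} is a discontinuity of the radiation pattern, and no finite set of multipoles can cancel it.

To find the cost of this discontinuity, we use the polynomials that are orthonormal on $[0,1]$ with weight $(1-\xi)^\beta$. They are $\sqrt{2j+\beta+1}\,P_j^{(0,\beta)}(1-2\xi)$, and the Jacobi polynomials satisfy $P_j^{(0,\beta)}(1)=1$. The Cauchy--Schwarz inequality then gives
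\begin{equation}
\min_{\deg P\le d,\ P(0)=1}\ \int_0^1(1-\xi)^\beta|P|^2\rmd\xi=\Big[\sum_{j=0}^d(2j+\beta+1)\Big]^{-1}=\frac1{(d+1)(d+\beta+1)}. \label{eq:chris}
\end{equation}
For constant $Q=Q_0$, extend \eqref{eq:f1} over the sphere as
\begin{equation}
A_*=-\tfrac18\omega^2c^6\,\hat{\bar\eta}\,(\kappa+\bar\kappa).
\end{equation}
Subtracting functions of the form \eqref{eq:span} leads to \eqref{eq:chris}, with $(d,\beta)=(L-1,2)$ for $m=0$ and $(d,\beta)=(L-3,6)$ for $m=4\lambda$. For $L\ge3$, the part of $A_*$ with $l>L$ therefore has squared norm
\begin{equation}
\|A_*^{>L}\|^2=\frac{G|Q_0|^2W}{16\pi}\left[\frac1{L(L+2)}+\frac1{(L-2)(L+4)}\right]. \label{eq:tail}
\end{equation}
At long wavelengths, the $m=0$ and $m=4\lambda$ parts of \eqref{eq:Afree} equal $\epsilon A_*$ plus a multiple of $c^2s^4$, which has $l\le3$. If Alice counters the free-fall radiation with multipoles up to degree $L$, she is left with at least $\epsilon^2\|A_*^{>L}\|^2$ gravitons.

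\subsection{Decoherence in an arbitrary experiment}\label{sec:lower}

We now drop all assumptions about Alice's multipoles, and we allow her source to depend on $\epsilon$ and $h$ in any way. Fix $R$, $M$ and $Q_0\neq0$. We call a smooth conserved $T^{\mu\nu}$ \textit{admissible} if
\begin{enumerate}
\item it is supported in $|\bm x|\le R$ and $|t|\le\TG/\epsilon$;
\item each component satisfies $\int|T^{\mu\nu}|\,\rmd^3x\le M$ at all times;
\item $Q(0)=Q_0$, so the superposition is open when the burst arrives.
\end{enumerate}
Condition (ii) holds, for some $M$, for any apparatus of bounded energy that obeys the dominant energy condition. The time allowed in (i) would let Alice reach $\N=\OO(\epsilon^4)$ if there were no wave. Below, $C$ denotes constants that are independent of $\epsilon$ and of the source.

Write $A=\sum_mA_{\lambda m}(\omega,\theta)\rme^{\rmi m\phi}$, so that
\begin{equation}
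\N=\sum_{\lambda,m}N_{\lambda m},\qquad N_{\lambda m}=\frac{2G}\pi\int_0^\infty\omega\,\rmd\omega\int_0^1\rmd\xi\,|A_{\lambda m}|^2 .
\end{equation}
Fix an even $m$ and a test function $g\in C_c^\infty(0,\infty)$, and let $B=\int g\,A_{\lambda m}\,\rmd\omega$. We first show that $B$ is close to a polynomial in $\xi$.

By \eqref{eq:mode},
\begin{equation}
s^2f_{\mu\nu}=\left(a_{\mu\nu}+a'_{\mu\nu}/\omega\right)\rme^{-\rmi\omega t}\rme^{-\rmi\omega D},\qquad D=\Phi-t. \label{eq:split}
\end{equation}
Here $a_{\mu\nu}$ and $D$ are trigonometric polynomials of degree one in $\theta$, the term $a'_{\mu\nu}$ is independent of $\theta$, and none of them depends on $\omega$. Their coefficients are bounded by $C$ on the region (i), since \eqref{eq:E} gives $F-u=\OO(\epsilon u)=\OO(1)$ there.

Expanding $\rme^{-\rmi\omega D}$ in its power series gives $\xi B=\sum_jB_j$, where $B_j$ is a trigonometric polynomial of degree at most $j+1$. Each factor in \eqref{eq:split} is invariant under $(\theta,\phi)\to(-\theta,\phi+\pi)$. Hence $B_j$ is even in $\theta$, and so it is a polynomial in $\xi$. Two integrations by parts in $\omega$ give $|\int g\,\omega^j\rme^{-\rmi\omega t}\rmd\omega|\le C^{j+2}/(1+t^2)$ for $j\ge-1$. With (ii), this yields $|B_j|\le C^{j+1}/j!$ on $[0,1]$.

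Since $A$ has no pole at $\theta=0$, we have $\sum_jB_j(0)=0$, and therefore
\begin{equation}
B(\xi)=\sum_j\frac{B_j(\xi)-B_j(0)}{\xi}.
\end{equation}
The $j$th term is a polynomial of degree at most $j$. Markov's inequality for the derivative of a polynomial bounds it by $2(j+1)^2\max|B_j|$. So $B$ lies uniformly within $C^L/L!$ of a polynomial of degree $L$, and \eqref{eq:chris} with $\beta=0$ gives
\begin{equation}
|B(0)|\le(L+1)\Big(\int_0^1|B|^2\rmd\xi\Big)^{1/2}+(L+2)\frac{C^L}{L!}.
\end{equation}
Define
\begin{equation}
L_\epsilon=\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)},
\end{equation}
and take $L=\lceil(1+\delta)L_\epsilon\rceil$ with $\delta>0$. By Stirling's formula the last term is $\epsilon^{1+\delta+o(1)}$. Applying the Cauchy--Schwarz inequality in $\omega$, we find
\begin{equation}
\left|\int g\,A_{\lambda m}(\omega,0)\,\rmd\omega\right|\le(L+1)\left(\frac{\pi N_{\lambda m}}{2G}\int\frac{|g|^2}{\omega}\rmd\omega\right)^{1/2}+o(\epsilon). \label{eq:key}
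\end{equation}

The left side can be expanded as in section \ref{sec:forward}, uniformly over admissible sources. Indeed, by (ii) and \eqref{eq:virial}, the integrals of $|I|$ and $|\ddot I|$ over any unit interval are at most $C$, so $I$ and $\dot I$ are uniformly bounded. The Taylor remainders of the coefficients in \eqref{eq:forward} grow at most polynomially in $u$, while the integral against $g$ decays faster than any power of $u$. The error after first order is thus $\OO(\epsilon^2)$.

Now take any sequence of admissible sources with $\epsilon\to0$. We may assume that $\N=\OO(\epsilon^2)$, since larger values already obey the bound we seek. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $Q(u)$ converges locally uniformly to a bounded function $Q_\infty(u)$. Apply \eqref{eq:key} with $m=2\lambda$. Its right side tends to zero, so \eqref{eq:f0} shows that the Fourier transforms of both $Q_\infty$ and $\bar Q_\infty$ vanish for $\omega>0$. A bounded function whose Fourier transform is supported at the origin is constant. By (iii), $Q_\infty=Q_0$.

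Next apply \eqref{eq:key} with $m=0$ and $m=4\lambda$. After division by $\epsilon$, its left side converges to the value given by \eqref{eq:f1}, by dominated convergence. Taking the supremum over $g$ and letting $\delta\to0$ gives
\begin{equation}
\liminf_{\epsilon\to0}\frac{L_\epsilon^2}{\epsilon^2}N_{\lambda m}\ge\frac{G|Q_0|^2}{32\pi}\int_0^\infty\rmd\omega\,\omega^5\,|\hat h_+-\rmi\lambda\hat h_\times|^2 .
\end{equation}
Summing over the two values of $m$ and the two helicities, we conclude that every admissible source satisfies
\begin{equation}
\N\ge\big(1-o(1)\big)\,\frac{G|Q_0|^2W}{8\pi}\,\frac{\epsilon^2}{L_\epsilon^2}. \label{eq:lower}
\end{equation}
The error term is uniform, because the sequence of sources was arbitrary.

\subsection{An optimal experiment}\label{sec:upper}

We now construct admissible sources that attain \eqref{eq:lower}. Each is the sum of a slowly switched quadrupole and a small cancelling source. We use units in which $\TG=1$.

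\medskip\noindent\textit{Exact conservation.} We use the following result \cite{IO}. A smooth vector field with compact support in a ball of $\mathbb R^3$, and with zero total force and torque, is the divergence of a smooth symmetric tensor supported in that ball. The tensor can be chosen to depend linearly and continuously on the vector field. By averaging, we may take this choice to commute with rotations about the $z$ axis.

Suppose that a tensor $T^{\mu\nu}$ supported inside the lab is invariant under $x\to-x$, satisfies $\partial_\mu T^{\mu u}=0$, and has moments that obey \eqref{eq:JZ}. Then $\nabla_\mu T^{\mu\nu}$ is tangent to the wavefronts. On each wavefront, its $v$-force and its torque about the $z$ axis vanish by \eqref{eq:JZ}, and the other forces and torques vanish by symmetry. Adding a tensor with no upper $u$ index changes $\nabla_\mu T^{\mu\nu}$ by an ordinary divergence within the wavefront, by \eqref{eq:Gamma}. We can therefore make $T^{\mu\nu}$ exactly conserved by a correction that is linear in $\nabla_\mu T^{\mu\nu}$ and does not change $Q$. We call this \textit{completing} the source.

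\medskip\noindent\textit{The quadrupole.} Let $b(\bm x)\ge0$ be a smooth radial function with unit integral, supported in $|\bm x|\le R/2$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to one near the origin. Let $I_0$ be the transverse trace-free matrix with quadrupole $Q_0$. Take $T[S]$ with $S=\frac12\chi(\epsilon t)I_0b$, and add to its $uu$, $uv$ and $ua$ components
\begin{equation}
-\partial_v(Z_0b),\qquad \partial_u(Z_0b),\qquad \tfrac12J_0\,(\partial_2b,-\partial_1b),
\end{equation}
where $Z_0=\frac\epsilon2\operatorname{tr}(\dot hI_0)$ and $J_0=\frac\epsilon2[I_0,\dot h]_{12}$. These axisymmetric terms store the energy and angular momentum exchanged with the wave, and they vanish outside the burst. They preserve $\partial_\mu T^{\mu u}=0$ and give $Z=Z_0$ and $J=J_0$, which solve \eqref{eq:JZ}. We complete the result by an $\OO(\epsilon)$ correction inside the burst. This source is admissible for small $\epsilon$ if $MR^2>C_0|Q_0|$, where the numerical constant $C_0$ depends only on the shape of $b$.

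To estimate its amplitude, recall that $s^2A$ has a double zero at $\theta=0$. Taylor's theorem and $s\ge\theta/\pi$ give
\begin{equation}
\max_\theta|A|\le\frac{\pi^2}2\max_\theta\left|\int\rmd t\,\rme^{-\rmi\omega t}\,Y\right|,\qquad
Y=\rme^{\rmi\omega t}\int\rmd^3x\,T^{\mu\nu}\partial_\theta^2(s^2f_{\mu\nu}), \label{eq:Y}
\end{equation}
and the same holds for differences of amplitudes. The derivative $\partial_\theta$ removes the factor $1/\omega$ in \eqref{eq:split}.

For $|t|\le t_0=1+R$, the function $Y$ is smooth in $(t,\epsilon)$. For $|t|\ge t_0$ the matrix $E$ is affine in $u$ with slope $\OO(\epsilon^2)$, so $Y$ is a smooth function of $(\epsilon t,\epsilon)$. In that region we move the spatial derivatives in \eqref{eq:TS} onto the mode. Each space or time derivative then supplies a factor $\omega$ or $\epsilon$, so $Y=\omega^2Y_0+\omega\epsilon Y_1+\epsilon^2Y_2$ with smooth $Y_i(\epsilon t,\epsilon)$.

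For $\omega\le\epsilon$ this bounds \eqref{eq:Y} by $C\epsilon$. For $\omega\ge\epsilon$, three integrations by parts give
\begin{equation}
\int\rmd t\,\rme^{-\rmi\omega t}Y=\int_{-t_0}^{t_0}\rmd t\,\rme^{-\rmi\omega t}Y+\left[\rme^{-\rmi\omega t}\Big(\frac{Y}{\rmi\omega}-\frac{\partial_tY}{\omega^2}\Big)\right]_{-t_0}^{t_0}+\OO\Big(\frac{\epsilon^2(1+\omega)^k}{\omega}\Big)
\end{equation}
for some fixed $k$. We expand the explicit terms in $\epsilon$. They cancel at $\epsilon=0$, where $Y$ is independent of $t$. Hence
\begin{equation}
|A-\epsilon A_1|\le C\,\frac{\epsilon^2(1+\omega)^k}{\omega+\epsilon},
\end{equation}
where $A_1$ is independent of $\epsilon$. Both $A_1$ and its angular derivatives are bounded as $\omega\to0$. They decrease rapidly as $\omega\to\infty$, because $\partial_\epsilon Y|_{\epsilon=0}$ is smooth in $t$ and affine for $|t|\ge t_0$. Since $\partial_t\Phi=1+\OO(\epsilon)$, repeated integration by parts also gives $|A|\le C_j\epsilon^{-1}\omega^{-j}$ for $\omega\ge1$ and every $j$. Frequencies above any fixed negative power of $\epsilon$ are therefore negligible, and
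\begin{equation}
\|A-\epsilon A_1\|=\OO(\epsilon^{3/2}). \label{eq:err1}
\end{equation}

The amplitude $A_1$ is bilinear in $h$ and $I_0$, so it contains only $m=0,\pm4$. Its forward value is \eqref{eq:f1}. The difference $A_1-A_*$ is thus smooth in $\theta$, vanishes at $\theta=0$, and is regular at $\theta=\pi$, where the modes are regular. Its gradient on the sphere is square integrable, so its multipoles with $l>L$ have norm $o(1/L)$. By \eqref{eq:tail},
\begin{equation}
\|A_1^{>L}\|^2=\big(1+o(1)\big)\frac{G|Q_0|^2W}{8\pi L^2}. \label{eq:tail1}
\end{equation}

\medskip\noindent\textit{The cancelling source.} Let $L=\lfloor(1-\delta)L_\epsilon\rfloor$ with $0<\delta<1$, and let $a_{\lambda lm}(\omega)$ be the multipole coefficients of $A_1$. Let $\mathcal Y_{lm}(\bm k)$ be a solid harmonic, and consider the tensors $\partial_i\partial_j\mathcal Y_{lm}$ and $(\bm k\times\partial)_{(i}\partial_{j)}\mathcal Y_{lm}$. On the unit sphere, the contraction of each with $p_ip_j$ is the spin-weighted harmonic times $\frac12\sqrt{(l+2)!/(l-2)!}$, up to a phase. Their relative phase changes sign with $\lambda$. A linear combination $P^{ij}_{\lambda lm}(\bm k)$ therefore gives one normalised harmonic of one helicity. It is a polynomial of degree less than $l$, with coefficients bounded by $C^l$.

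Set $\omega_l=L^{-2}$ for $l\le L/3$, and $\omega_l=1/\ln L$ for $L/3<l\le L$. Let $0\le\gamma_l(\omega)\le1$ be smooth cutoffs, supported in $[\omega_l,2L^{1/4}]$ and equal to one on $[2\omega_l,L^{1/4}]$. We define a real tensor $S$ by giving its Fourier transform for $\omega>0$:
\begin{equation}
\tilde S^{ij}(\omega,\bm k)=\frac\epsilon{\omega^2}\left[\frac{\tilde b(|\bm k|/L)}{\tilde b(\omega/L)}\right]^L\sum_{\lambda,m,\,l\le L}\gamma_l(\omega)\,a_{\lambda lm}(\omega)\,P^{ij}_{\lambda lm}(\bm k/\omega).
\end{equation}
The flat-space amplitude of $T[S]$ then has multipole coefficients $-\epsilon\gamma_la_{\lambda lm}$.

On the support of $\gamma_l$, the denominator $\tilde b(\omega/L)^L=\exp\OO(\omega^2/L)$ tends to one. The numerator is the transform of the $L$-fold convolution of $L^3b(L\bm x)$, which is supported in $|\bm x|\le R/2$. Each derivative coming from $P^{ij}$ can be placed on a different factor of this convolution, at a cost $CL/\omega_l$. Any fixed derivative of $S$, multiplied by any fixed power of $t$, is therefore bounded by
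\begin{equation}
\epsilon\,C^L\max_{l\le L}(L/\omega_l)^l\le\epsilon\,(CL\ln L)^L=\epsilon^{\delta-o(1)}. \label{eq:size}
\end{equation}

We multiply $S$ by $\chi(\epsilon t)$, which changes it by less than any power of $\epsilon$. Since $m=0,\pm4$, the source $T[S]$ is invariant under quarter turns about the $z$ axis, so it has $Q=0$ for all $u$. It also has $J=Z=0$ by flat-space conservation. It thus obeys \eqref{eq:JZ} and can be completed. By \eqref{eq:size}, adding it to the quadrupole preserves admissibility for small $\epsilon$.

The completion is smaller than \eqref{eq:size} by a factor $\OO(\epsilon)$. Replacing the flat modes by the exact ones changes $Y$ by at most $C\epsilon(1+|t|)(1+\omega)^3\int|T^{\mu\nu}|\rmd^3x$. Using \eqref{eq:Y}, and discarding high frequencies as before, we find that the exact amplitude of the cancelling source differs from its flat-space value by $\epsilon^{1+\delta-o(1)}$ in norm. Both this error and \eqref{eq:err1} are $o(\epsilon/L)$.

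It remains to add up the parts of $\|A_1\|^2$ that were not cancelled. The multipoles with $l>L$ give \eqref{eq:tail1}. The frequencies $\omega<2L^{-2}$ give $\OO(L^{-4})$ because $A_1$ is bounded, and the frequencies $\omega>L^{1/4}$ give less than any power of $1/L$. Finally, consider $l>L/3$ with $\omega<2/\ln L$. Here $A_1-A_*$ gives $o(L^{-2})$. So does $A_*$, by \eqref{eq:tail} with the integral $W$ restricted to this shrinking interval. Letting $\delta\to0$, we recover the right side of \eqref{eq:lower}.

\medskip
We have thus shown that, for $MR^2>C_0|Q_0|$, the infimum of $\N$ over all admissible experiments is
\begin{equation}
\N_{\min}=\big(1+o(1)\big)\frac{G|Q_0|^2}{8\pi}\left(\frac{\epsilon\ln\ln(1/\epsilon)}{\ln(1/\epsilon)}\right)^2\int_0^\infty\rmd\omega\,\omega^5\left(|\hat h_+|^2+|\hat h_\times|^2\right) \label{eq:main}
\end{equation}
as $\epsilon\to0$. The leading term does not depend on the mass or the size of the lab.

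\section{Conclusions}

We have determined how much coherence a weak gravitational wave burst must take from a spatial superposition. The terms linear in the strain in \eqref{eq:LT} can be removed by slow recombination. In free fall, the quadratic term \eqref{eq:Nfree} remains, and it is controlled by the high-frequency content of the burst rather than by its memory. Alice can reduce this term by driving her apparatus, but \eqref{eq:main} shows that she gains only a factor of order $L_\epsilon^2$, even with full knowledge of the waveform. The obstruction is the forward discontinuity \eqref{eq:f1}, which conservation of stress-energy ties to the quadrupole of her superposition.

These results hold in the usual setting of the gedankenexperiment, with classical sources coupled to the linearised quantum field, and for a plane incident wave. The infimum is taken over conserved stress-energy differences, and we have not designed a material device that realises it. We have not estimated the $o(1)$ term in \eqref{eq:main}, and we expect it to decay very slowly. For a small lab that controls only a few multipoles, \eqref{eq:4947} and \eqref{eq:tail} are the relevant formulae. For astrophysical strains and laboratory masses, all of these numbers are far too small to observe. If $Q_0=0$, for example when the components are separated along the direction of propagation, the coefficient in \eqref{eq:lower} vanishes. We leave that case open.

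\section*{Appendix}
\appendix
\setcounter{section}{1}

Here we consider a superposition of charges, with current difference $j^\mu$. An incident \textit{electromagnetic} burst, as considered in \cite{LT}, gives no bound of the above kind. Maxwell's equations are linear, so the entangling radiation depends only on $j^\mu$, and Alice can hold the charges still.

A gravitational burst does give a bound. The photon modes are \cite{ACMN}
\begin{equation}
f_\mu\rmd x^\mu=\frac{\rme^{-\rmi\omega\Phi}}{\sqrt{\det E}}\Big[e\cdot\rmd x-\Big(\frac cs\,e\cdot n+e\cdot\sigma x\Big)\rmd u\Big].
\end{equation}
In Heaviside--Lorentz units, $\N^{\text{EM}}=(16\pi^3)^{-1}\sum_\lambda\int\omega\,\rmd\omega\,\rmd\Omega\,|A|^2$ with $A=\int j^\mu f_\mu\,\rmd^4x$. Define the transverse dipole $\mathcal D^a(u)=\wf{x^aj^u}$. Conservation gives $\wf{j^u}=0$ and $\wf{j^a}=\dot{\mathcal D}^a$. The pole at $\theta=0$ drops out, leaving
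\begin{equation}
A|_{\theta=0}=\int\rmd u\,\frac{\rme^{-\rmi\omega F}}{\sqrt{\det E}}\left[e\cdot\dot{\mathcal D}-e\cdot\sigma\mathcal D-2\rmi\omega(e\cdot n)(n\cdot\mathcal D)\right].
\end{equation}
At order $\epsilon^0$ this is $-\rmi\omega\,\bar e\cdot\hat{\mathcal D}$, which has $m=\lambda$. At order $\epsilon$, the harmonic $m=3\lambda$ comes only from the phase $F$. For constant $\mathcal D$ it equals $-\frac{\rmi}{2}\epsilon\omega\,\hat{\bar\eta}\,\bar e\cdot\mathcal D$.

Suppose that $j^\mu$ is supported in the region (i) of section \ref{sec:lower}, is bounded pointwise independently of $\epsilon$, and has $\mathcal D(0)=\mathcal D_0$. Then $\mathcal D$ and $\dot{\mathcal D}$ are uniformly bounded. The mode has the form \eqref{eq:split} but changes sign under $(\theta,\phi)\to(-\theta,\phi+\pi)$. Hence \eqref{eq:key} holds for odd $m$, with $2G/\pi$ replaced by $1/4\pi^2$. As before, the harmonic $m=\lambda$ forces $\mathcal D(u)\to\mathcal D_0$. The harmonic $m=3\lambda$ then gives
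\begin{equation}
\N^{\text{EM}}\ge\big(1-o(1)\big)\frac{|\mathcal D_0|^2}{16\pi^2}\,\frac{\epsilon^2}{L_\epsilon^2}\int_0^\infty\rmd\omega\,\omega^3\left(|\hat h_+|^2+|\hat h_\times|^2\right).
\end{equation}

\end{document}
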